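# Eigenvalues of Casimir Invariants for All Symmetrizable Quantum Superalgebras

Claude

*Autonomous unpublished manuscript*

We determine the eigenvalues of the Casimir invariants for the quantum superalgebra of an arbitrary symmetrizable Cartan datum, for any highest weight reference module and any $q^2\neq1$. At generic $q$ we also obtain, for the basic classical superalgebras, a formula without denominators that holds at typical and atypical weights alike.

Mathematics Subject Classifications: 17B37, 17B67, 81R50

## 1. Introduction

The universal $R$-matrix of a quantum superalgebra yields a sequence of central elements $C_l$ for each reference module $V$ [1]. They are quantum supertraces over $V$ of the powers of $R_{21}R$, and their eigenvalues enter both characteristic identities and link invariants.

For simple Lie algebras and their quantum groups these eigenvalues go back to [2, 3]. Gould, Links and Zhang [4] announced a formula for $U_q(gl(m|n))$ and $U_q(osp(2|2n))$, with $V$ finite dimensional and $q$ not a root of unity; it was proved in [5]. As noted in [4], the formula is undefined as written when a shifted weight is atypical. Dancer, Gould and Links [6] treated $U_q(osp(m|2n))$ with $V$ the vector module. Dai and Zhang [7] expressed the vector-module eigenvalues in types B, C, D through hook characters and left the supersymmetric analogue open. For $l=1$ the eigenvalue is just the supercharacter of $V$; see [8] for basic superalgebras and [9] for affine algebras. At roots of unity, related information is contained in the modified dimensions known for simple Lie algebras, $sl(m|n)$ and $osp(2|2n)$ [10].

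Our main result, Theorem 2, removes the restrictions on the algebra, on $q$ and on the dimension of $V$. It covers the type II superalgebras, including $D(2,1;\alpha)$, $G(3)$ and $F(4)$, with any Borel subalgebra. It also covers all symmetrizable Kac–Moody superalgebras and all roots of unity with $q^2\ne1$. Theorem 3 eliminates the denominators, and Proposition 2 gives a reduced product formula at atypical weights. To our knowledge, no formula for general $V$ and $l$ was previously available for type II or for infinite root systems.

The proof uses no Weyl group, character formula or typical modules. We take a trace over an auxiliary Verma module and then interchange two traces. The interchange adapts the Hopf link symmetry used to define modified dimensions [11]. Traces over infinite dimensional modules appear in [9], and ratios of Weyl denominators arise in the same way in [12]. Theorem 3 has the form of the Rosso–Jones formula [13], and Proposition 2 is suggested by the Duflo–Serganova functor [14]. Neither of these is assumed.

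## 2. Preliminaries

Let $H^*$ be a finite dimensional complex space with a non-degenerate symmetric form. Let $\alpha_1,\dots,\alpha_r\in H^*$ be linearly independent, with arbitrary parities. No condition is placed on the numbers $(\alpha_i,\alpha_j)$. Put $Q^+=\sum\mathbb Z_{\ge0}\alpha_i$ and write $\nu\le\lambda$ if $\lambda-\nu\in Q^+$. Fix $\rho$ with $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$, and set $c(\mu)=(\mu,\mu+2\rho)$.

Let $\mathfrak g$ be the contragredient Lie superalgebra of these data. Among the basic classical superalgebras we replace $A(n-1|n-1)$ by $gl(n|n)$.

We write $q^z=e^{\hbar z}$ and $[z]_q=(q^z-q^{-z})/(q-q^{-1})$. Either $\hbar\in\mathbb C$ with $q^2\ne1$ and the ground field is $k=\mathbb C$, or $\hbar$ is formal and $k=\mathbb C((\hbar))$.

The superalgebra $U=U_q(\mathfrak g)$ is generated by $E_i,F_i$ and $K_\xi$ $(\xi\in H^*)$. Here $K_\xi$ acts on weight $\mu$ by $q^{(\xi,\mu)}$, the generators $E_i,F_i$ have weights $\pm\alpha_i$, and with $K_i=K_{\alpha_i}$,
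$$[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}},\qquad \Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
The subalgebras $U^\pm$ are the free algebras on the $E_i$ and on the $F_i$, modulo the radical of the Drinfeld pairing. For basic classical $\mathfrak g$ and generic $q$ this imposes the usual quantum Serre relations [15].

Tensor products obey the sign rule. Modules are graded by weight, have finite dimensional weight spaces, and have weights bounded above. We use three standard facts about this quantum double [16, 17].

**(a)** There is a triangular decomposition $U=U^-U^0U^+$.

**(b)** There are elements $\Theta_\gamma\in U^-_{-\gamma}\otimes U^+_\gamma$, with $\Theta_0=1$, for which
$$R=q^{H\otimes H}\sum_{\gamma\in Q^+}\Theta_\gamma$$
is invertible and satisfies
$$R\Delta=\Delta^{op}R,\qquad(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12}.\tag1$$
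The factor $q^{H\otimes H}$ acts on weights $(\kappa,\nu)$ by $q^{(\kappa,\nu)}$. Thus $\Gamma=R_{21}R$ is a module endomorphism of any tensor product.

**(c)** Let $u$ be Drinfeld's element for $R_{21}^{-1}$. Then $\theta=K_{2\rho}u$ is a natural endomorphism of modules. It acts by $q^{c(\mu)}$ on a vector of weight $\mu$ killed by all $E_i$, and
$$\theta_{A\otimes B}=\Gamma\,(\theta_A\otimes\theta_B).\tag2$$

Define the supercharacter of a module $A$ and the denominator $D$ by
$$\operatorname{sch}A(z)=\sum_\kappa\operatorname{sdim}A_\kappa\,q^{2(\kappa,z)},\qquad \frac1{D(z)}=\sum_{\beta\in Q^+}\operatorname{sdim}U^-_{-\beta}\;q^{-2(\rho+\beta,z)}.\tag3$$
For an operator $T$ on $A\otimes B$, define operators on $B$ by
$$t_\kappa(T)=q^{2(\rho,\kappa)}\operatorname{str}_{A_\kappa}T,\qquad \tau_A(T)=\sum_\kappa t_\kappa(T),$$
where $\operatorname{str}_{A_\kappa}$ is the partial supertrace of the diagonal block.

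From now on the reference module $V$ is any highest weight module, with highest weight $\Lambda$. We put $m_\lambda=\operatorname{sdim}V_\lambda$ and
$$C_l=\tau_V(\Gamma^l).\tag4$$
Here $l$ is any integer if $\dim V<\infty$, and $l\ge1$ otherwise. The conventions of [4] correspond to $\Gamma^{-1}$, so the invariants considered there are $(q-q^{-1})^{-l}\sum_j(-1)^j\binom lj C_{-j}$.

To give (4) a meaning for every $V$, we use an indeterminate highest weight. Let $P$ be the group generated by $\rho$, $\Lambda$ and the $\alpha_i$; only the $K_\xi$ with $\xi\in P$ will be needed. Choose an injective additive map $h:P\to\mathbb R$ with all $h(\alpha_i)>0$.

Let $\mathbb F$ be the field of series $\sum_{\xi\in P}a_\xi q^{(\xi,x)}$, with $a_\xi\in k$, having finitely many terms with $h(\xi)$ above any given bound. The *degree* of a series is the largest $h(\xi)$ that occurs. A family whose degrees tend to $-\infty$ can be summed in any order.

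We treat $x$ as a weight, with the convention $q^{(x,x)}=1$. Facts (a)–(c) remain valid, since they use only that $q^{(\cdot,\cdot)}$ is a symmetric bicharacter. Let $M$ be the Verma module over $\mathbb F$ with even highest weight vector $v$ of weight $x-\rho$.

**Theorem 1.** *The sum (4) converges on $M$ and commutes with $U$, so it acts by a scalar $\chi(C_l)\in\mathbb F$. If $\dim V<\infty$, then $C_l$ is a central element of $U$ and $\chi(C_l)$ is a Laurent polynomial. Its value at $x=\mu+\rho$ is the eigenvalue $\chi_\mu(C_l)$ on every module with highest weight $\mu$.*

For finite dimensional $V$, centrality is the result of [1], and the rest follows from (a). Lemmas A1 and A2 of the appendix give a proof for all $V$.

## 3. Eigenvalue Formula

List the weights $\lambda_1,\lambda_2,\dots$ of $V$ in order of decreasing $h$. Let $N_j\subset V\otimes M$ be the submodule generated by $V_{\lambda_1}\otimes v,\dots,V_{\lambda_j}\otimes v$. These submodules exhaust $V\otimes M$, as one sees from $\Delta F_i$ by induction on depth in $M$.

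The layer $N_j/N_{j-1}$ is generated by vectors of weight $x+\lambda_j-\rho$ that are killed by all $E_i$. So $\theta$ acts on it by $q^{(\lambda_j,\lambda_j+2x)-(\rho,\rho)}$. These scalars are distinct in $\mathbb F$, and each weight occurs in only finitely many layers. Hence $\theta$ is diagonalizable, and its eigenspaces are submodules isomorphic to the layers.

Let $P_\lambda$ be the projection onto the eigenspace belonging to $\lambda$. By (2),
$$\Gamma=\sum_\lambda b_\lambda P_\lambda,\qquad b_\lambda=q^{(\lambda,\lambda+2x)-c(\Lambda)}.\tag5$$
Since $t_\nu(P_\lambda)$ preserves weights, $t_\nu(P_\lambda)v=\pi_{\nu\lambda}v$ for some $\pi_{\nu\lambda}\in\mathbb F$. This scalar vanishes unless $\nu\le\lambda$.

**Proposition 1.** *For all weights $\nu,\lambda$ of $V$,*
$$\deg\pi_{\nu\lambda}\le-2h(\lambda-\nu),\qquad\sum_\nu\pi_{\nu\lambda}=m_\lambda\frac{D(x+\lambda)}{D(x)} .$$

The proof is given in the appendix. The main result follows.

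**Theorem 2.** *For every Cartan datum, every $q$ and every highest weight reference module as in Section 2,*
$$\boxed{\;\chi(C_l)=\sum_\lambda m_\lambda\,q^{\,l[(\lambda,\lambda+2x)-c(\Lambda)]}\,\frac{D(x+\lambda)}{D(x)}\;}\tag6$$

*Proof.* By (5), $\chi(C_l)=\sum_\nu\sum_\lambda b_\lambda^l\pi_{\nu\lambda}$. If $\dim V<\infty$, this sum is finite. Otherwise $l\geq1$, the nonzero terms have $\nu\le\lambda\le\Lambda$, and Proposition 1 gives
$$\deg(b_\lambda^l\pi_{\nu\lambda})\le2(l-1)h(\lambda)+2h(\nu)\le2(l-1)h(\Lambda)+2h(\nu).$$
So the double family is summable. Summing first over $\nu$ gives (6). ∎

We say that *condition (C)* holds if

- $U^-$ has the same graded dimensions as $U(\mathfrak n^-)$, and
- $V$ has the same graded dimensions as a $\mathfrak g$-module $V_0$ with highest weight $\Lambda$.

For basic classical $\mathfrak g$ and formal $\hbar$, the first part is the PBW theorem [15, 18]. Moreover, each irreducible highest weight $\mathfrak g$-module deforms with unchanged character [18]. The deformation is irreducible over $k$, because its Shapovalov form is non-degenerate modulo $\hbar$. So (C) holds for irreducible $V$. It then also holds for complex $\hbar$ outside a countable set, since the dimensions concerned are ranks of matrices meromorphic in $\hbar$.

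Let $\mathfrak g$ be basic classical, with even and odd positive roots $\Phi_0^+,\Phi_1^+$, and let $\rho$ be their graded half sum. Under (C), for finite dimensional $V$ and $x=\mu+\rho$, equation (6) reads
$$\chi_\mu(C_l)=\sum_\lambda m_\lambda b_\lambda^l\prod_{\alpha\in\Phi_0^+}\frac{[(x+\lambda,\alpha)]_q}{[(x,\alpha)]_q}\prod_{\alpha\in\Phi_1^+}\frac{[(x,\alpha)]_q}{[(x+\lambda,\alpha)]_q}.\tag7$$
In type I this is the formula of [4].

Let $\Omega$ be the Casimir operator of $\mathfrak g$, which acts by $c(\kappa)$ on the irreducible module $L(\kappa)$. For formal $\hbar$ we have $\Gamma=1+2\hbar\omega+O(\hbar^2)$, where $2\omega=\Delta\Omega-\Omega\otimes1-1\otimes\Omega$. Applying (7) to $((\Gamma-1)/2\hbar)^l$ and letting $\hbar\to0$ gives the eigenvalue of $\operatorname{str}_{V_0}\omega^l$. It is (7) with $[z]_q$ replaced by $z$, and $b_\lambda$ by $\frac12[(\lambda,\lambda+2x)-c(\Lambda)]$.

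The individual terms of (7) have poles. The next formula has none, and $\mathfrak g$ need not be finite dimensional.

**Theorem 3.** *Assume (C) and $l\ne0$. Put $T=V_0^{\otimes l}$ if $l>0$, and $T=(V_0^*)^{\otimes|l|}$ if $l<0$. Let $\sigma$ be the graded cyclic permutation of the factors of $T$. Then*
$$\chi(C_l)=q^{-lc(\Lambda)}\sum_\eta q^{2(\eta,x)}\operatorname{str}_{T_\eta}\!\big(\sigma\,q^{\Omega/l}\big).\tag8$$
*Equivalently, if $\operatorname{sch}V(lx)=\sum_\kappa a_\kappa\operatorname{sch}L(\kappa)(x)$, then*
$$\chi(C_l)=\sum_\kappa a_\kappa\,q^{c(\kappa)/l-lc(\Lambda)}\operatorname{sch}L(\kappa)(x).\tag9$$
*If $\dim V<\infty$, both sums are finite and give $\chi_\mu(C_l)$ at $x=\mu+\rho$ for every $\mu\in H^*$.*

*Proof.* Let $G$ act termwise on series, multiplying $q^{2(\eta,x)}$ by $q^{[(\eta,\eta)-(\rho,\rho)]/l}$.

By (C), the Verma module of $\mathfrak g$ with highest weight $\eta-\rho$ has supercharacter $q^{2(\eta,x)}/D(x)$. The operator $\Omega$ acts on all its subquotients by $(\eta,\eta)-(\rho,\rho)$. Inverting the unitriangular multiplicity matrix, as in [19, §9.8], shows that $D\operatorname{sch}L(\kappa)$ involves only exponents $\eta$ with $(\eta,\eta)-(\rho,\rho)=c(\kappa)$. Thus
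$$G\big(D\operatorname{sch}L(\kappa)\big)=q^{c(\kappa)/l}\,D\operatorname{sch}L(\kappa).$$

Write $D(x)=\sum d_\nu q^{2(\nu,x)}$. The case $\kappa=0$ shows that $(\nu,\nu)=(\rho,\rho)$ whenever $d_\nu\neq0$. For such $\nu$, the operator $G$ multiplies $q^{2(l\lambda+\nu,x)}$ by $q^{l(\lambda,\lambda)+2(\lambda,\nu)}$. Therefore
$$G\big(D(x)\operatorname{sch}V(lx)\big)=\sum_\lambda m_\lambda q^{l(\lambda,\lambda+2x)}D(x+\lambda)=q^{lc(\Lambda)}D(x)\chi(C_l)$$
by Theorem 2. This proves (9).

Now decompose $T$ into joint generalized eigenspaces $T^{\zeta,c}$ of $\sigma$ and $\Omega$. These are submodules. Taking the supertrace of $\sigma$ on each weight space gives
$$\operatorname{sch}V(lx)=\sum_{\zeta,c}\zeta\operatorname{sch}T^{\zeta,c}(x).$$
Each $\operatorname{sch}T^{\zeta,c}$ is a combination of the $\operatorname{sch}L(\kappa)$ with $c(\kappa)=c$. So (9) equals $q^{-lc(\Lambda)}\sum\zeta q^{c/l}\operatorname{sch}T^{\zeta,c}$, which is (8). If $T$ is finite dimensional, only its finitely many composition factors occur. ∎

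At atypical weights the product formula also survives, with a smaller root system.

**Proposition 2.** *In the setting of (7), suppose that $[(\lambda,\beta)]_q\ne0$ whenever $\lambda$ is a weight of $V$, $\beta$ is an isotropic root and $(\lambda,\beta)\ne0$. Let $S$ be a set of mutually orthogonal isotropic roots, all orthogonal to $x=\mu+\rho$. Let $\Phi_S$ consist of the roots orthogonal to $S$ and not in $\mathbb CS$. Then (7) holds with the sum restricted to $\lambda\perp S$ and the products restricted to $\Phi_S$, whenever the remaining denominators are nonzero.*

*Proof.* We restrict the identity of rational functions (7) to $S^\perp$. For $\alpha\notin\mathbb CS$, neither $[(x,\alpha)]_q$ nor $[(x+\lambda,\alpha)]_q$ vanishes identically there.

A root $\alpha\in\mathbb CS$ is isotropic, hence odd. Its factor is identically $1$ if $(\lambda,\alpha)=0$, and restricts to $0$ otherwise. So only the terms with $\lambda\perp S$ remain. In these terms the ratio $[(x+\lambda,\alpha)]_q/[(x,\alpha)]_q$ depends only on the class $\pm\alpha+\mathbb CS$.

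Suppose $(\alpha,\beta)\ne0$ for some $\beta\in S$. The sum of the root spaces with roots in $\alpha+\mathbb CS$ is a module over the subalgebra $sl(1|1)$ attached to $\beta$. The central element $[e_\beta,f_\beta]$ acts on it by a nonzero scalar, so its superdimension is zero. The positive roots in $\pm\alpha+\mathbb CS$ correspond bijectively, with parities preserved, to the roots in $\alpha+\mathbb CS$. Their factors therefore cancel. ∎

## 4. Examples

**The orthosymplectic series.** Take $\mathfrak g=osp(m|2n)$ and $q$ generic, with $(\varepsilon_i,\varepsilon_i)=1=-(\delta_j,\delta_j)$. Let $V$ be the vector module, of superdimension $N=m-2n$, so that $c(\Lambda)=N-1$.

Put $p_j=\operatorname{sch}V(jx)$. Let $o_\pi$ be the universal orthogonal character of a partition $\pi$ [20], viewed as a polynomial in the $p_j$. Set $\epsilon_l=1$ for even $l$ and $\epsilon_l=0$ for odd $l$. Then, for $l\ge1$ and every $\mu$,
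$$\chi_\mu(C_l)=q^{-l(N-1)}\Big(\epsilon_l+\sum_{j=0}^{l-1}(-1)^jq^{N+l-2-2j}\,o_{(l-j,1^j)}\Big).\tag{10}$$

To see this, note that $\Omega$ acts on $T$ as the element $l(N-1)+2\sum_{a<b}(s_{ab}-e_{ab})$ of the Brauer algebra with parameter $N$. Hence, for each $d\geq0$, the sum $\sum_\eta q^{2(\eta,x)}\operatorname{str}_{T_\eta}(\sigma\Omega^d)$ is a universal polynomial in $N,p_1,\dots,p_l$. It may be computed for $n=0$ and $m$ large, where the $p_j$ are algebraically independent.

In that case Littlewood's restriction rule [20], applied to the hook expansion of $p_l$, gives
$$p_l=\epsilon_l+\sum_j(-1)^jo_{(l-j,1^j)}.$$
The value of $\Omega$ on the $j$-th hook is $l(N+l-2-2j)$. Now (8) gives (10), which is a supersymmetric counterpart of the hook formulas in [7].

**The exceptional superalgebras.** Let $\mathfrak g$ be $D(2,1;\alpha)$, $G(3)$ or $F(4)$, with $q$ generic, and let $V$ deform the adjoint module. An atypical $x=\mu+\rho$ is orthogonal to some isotropic root $\beta$.

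For $S=\{\beta\}$, the system $\Phi_S$ is empty, $A_1$ or $A_2$ respectively. The weights of $V$ orthogonal to $\beta$ are $0$, $\pm\beta$ and the elements of $\Phi_S$. With $r=3,3,4$ the rank, Proposition 2 gives
$$\chi_\mu(C_l)=q^{-lc(\Lambda)}\Big(r-2+\sum_{\lambda\in\Phi_S}q^{l(\lambda,\lambda+2x)}\prod_{\alpha\in\Phi_S^+}\frac{[(x+\lambda,\alpha)]_q}{[(x,\alpha)]_q}\Big).$$
For $D(2,1;\alpha)$ we have $c(\Lambda)=0$. Every adjoint invariant $C_l$ therefore acts as $1$ on every atypical highest weight module.

**A root of unity.** Take $sl(2)$ with $(\alpha,\alpha)=2$, and let $q^2$ have order $N\ge2$. Then $U^-=k[F]/(F^N)$, so $D(x)=q^{Na}[a]_q/[Na]_q$ with $a=(x,\alpha)$. Let $V$ be the $N$-dimensional Verma module with $(\Lambda,\alpha)=t\in\mathbb C$, and put $u_j=t-2j$. Theorem 2 gives
$$\chi(C_l)=\frac{q^{Nt}\,[Na]_q}{[a]_q\,[N(a+t)]_q}\sum_{j=0}^{N-1}q^{\,l(u_j^2/2+u_ja-t(t+2)/2)}\,[a+u_j]_q .$$
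As a check, the sum vanishes for $l=0$. For $l=1$ it telescopes, and the result is $\operatorname{sch}V(x)$.

## 5. Conclusion

Formula (6) expresses the Casimir eigenvalues of any symmetrizable quantum superalgebra through the supercharacters of $V$ and $U^-$. When these characters are classical, (8) and (9) evaluate the invariants without any typicality assumption.

Two limitations remain. For infinite dimensional $V$, the results are identities of formal series, and we make no claim about analytic convergence. Also, Theorem 3 requires (C), which generally fails at roots of unity. There one obtains the eigenvalue at a singular weight by expanding (6), which terminates when $\dim V<\infty$.

## Appendix

We prove Theorem 1 and Proposition 1. The first lemma is the usual centrality argument, carried out one weight space at a time.

**Lemma A1.** *Let $T$ be an even module endomorphism of $A\otimes B$. Put*
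$$e_\kappa=t_\kappa\big((K_i^{-1}E_i\otimes1)T\big),\qquad f_\kappa=K_i^{-1}\,t_\kappa\big((F_i\otimes1)T\big).$$
*Then*
$$[E_i,t_\kappa(T)]=e_{\kappa+\alpha_i}-e_\kappa,\qquad[F_i,t_\kappa(T)]=f_{\kappa-\alpha_i}-f_\kappa .$$

*Proof.* Multiply $\Delta(E_i)T=T\Delta(E_i)$ on the left by $K_i^{-1}\otimes1$ and apply $t_\kappa$. This gives
$$e_\kappa+E_it_\kappa(T)=t_\kappa\big((K_i^{-1}\otimes1)T(E_i\otimes1)\big)+t_\kappa(T)E_i .$$
As $T$ is even, cyclicity of the partial supertrace moves $E_i\otimes1$ to the left without a sign, and replaces $A_\kappa$ by $A_{\kappa+\alpha_i}$. Since $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$, the first term on the right is $e_{\kappa+\alpha_i}$.

In the same way, $\Delta(F_i)T=T\Delta(F_i)$ gives
$$f_\kappa+F_it_\kappa(T)=q^{(\alpha_i,\alpha_i)}\,t_{\kappa-\alpha_i}\big((F_i\otimes1)T\big)K_i^{-1}+t_\kappa(T)F_i .$$
The partial trace on the right has weight $-\alpha_i$. Moving $K_i^{-1}$ past it turns that term into $f_{\kappa-\alpha_i}$. ∎

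For finite dimensional $V$ this calculation takes place in $\operatorname{End}V\otimes U$, and shows that $C_l$ is central for all $l\in\mathbb Z$.

We now introduce a second indeterminate weight $y$, with $q^{(y,y)}=q^{(x,y)}=1$. Put $h_0=0$, $h_x=h$ and $h_y=th$, where $t>0$ is chosen so that $(\xi,\eta)\mapsto h_x(\xi)+h_y(\eta)$ is injective on $P\times P$. Enlarge $\mathbb F$ to the field $\mathbb F'$ of series in the monomials $q^{(\xi,x)+(\eta,y)}$, of degree $h_x(\xi)+h_y(\eta)$. Let $W$ be the Verma module with even highest weight vector of weight $y-\rho$.

For $a\in\{0,x,y\}$, say that a module over $\mathbb F'$ has *type $a$* if

- its weights lie in $a+\xi-Q^+$ for some $\xi\in P$, and
- in some homogeneous basis, the entries of $F_i$ have degree $\le0$ and those of $E_i$ have degree $\le h_a(\alpha_i)$.

Clearly $V$ has type $0$. In a basis coming from $U^-$, the entries of $E_i$ on $M$ are $k$-linear combinations of $q^{\pm(\alpha_i,x)}$. So $M$ has type $x$, and likewise $W$ has type $y$. The coproduct shows that $V\otimes M$ has type $x$.

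**Lemma A2.** *Let $A$ have type $b$, let $B$ have type $a\in\{x,y\}$, and let $l\ge1$. Then $\tau_A(\Gamma^l)$ converges on $B$ and commutes with $U$. On a vector of weight $z-\rho$ killed by all $E_i$, the operator $\tau_A(\Gamma)$ acts by $\operatorname{sch}A(z)$.*

*Proof.* Follow a vector of weights $(b+\kappa,a+\nu)$ through the four factors of $\Gamma$. These are $\Theta_\gamma$, $q^{H\otimes H}$, $(\Theta_{\gamma'})_{21}$ and $q^{H\otimes H}$, in that order. Put $\kappa'=\kappa-\gamma+\gamma'$. The four factors contribute degrees at most
$$h_a(\gamma),\qquad h_a(\kappa-\gamma)+h_b(\nu+\gamma),\qquad h_b(\gamma'),\qquad h_a(\kappa')+h_b(\nu+\gamma-\gamma').$$
The total is $h_a(\kappa+\kappa')+2h_b(\nu+\gamma)$. The last term is bounded above, because $a+\nu+\gamma$ is a weight of $B$.

The weights of $A$ are also bounded above. So the entries of $\Gamma^l$ from $A_{b+\kappa}\otimes B$ to $A_{b+\kappa'}\otimes B$ have degree at most $h_a(\kappa+\kappa')$ plus a constant. Along the weights of $A$ we have $h_a(\kappa)\to-\infty$. Hence the families $t_\kappa(\Gamma^l)$, $e_\kappa$ and $f_\kappa$ are all summable, and the commutators in Lemma A1 telescope to zero.

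On a vector of weight $z-\rho$ killed by all $E_i$, only $\gamma=0$ contributes to $\Gamma$. Only $\gamma'=0$ then contributes to the trace. Thus $t_\kappa(\Gamma)$ acts by $\operatorname{sdim}A_\kappa\,q^{2(\kappa,z)}$. ∎

Taking $A=V$ and $B=M$ completes the proof of Theorem 1.

Next take $A=W$ and $B=V\otimes M$, and put $Z=\tau_W(\Gamma)$. Define $z_\nu\in\mathbb F'$ by $t_\nu(Z)v=z_\nu v$, where the trace is now over $V_\nu$.

**Lemma A3.** *The coefficient of $q^{2(\lambda,y)}$ in $z_\nu$ has degree at most $-2h(\rho+\lambda-\nu)$. Moreover, the family $z_\nu$ is summable and*
$$\sum_\nu z_\nu=\frac{\operatorname{sch}V(y)}{D(x)} .$$

*Proof.* Number the factors $W,V,M$ as $1,2,3$. By (1), the operator traced in $Z$ is $R_{21}R_{31}R_{13}R_{12}$. Its outer factors do not act on $M$. For $w\in W_{\kappa'}$, the component of $R_{31}R_{13}(w\otimes v)$ in $W\otimes v$ is $q^{2(\kappa',x-\rho)}w\otimes v$.

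For $\beta,\gamma\in Q^+$, put
$$\kappa=y-\rho-\beta,\qquad\kappa'=\kappa-\gamma,\qquad\nu'=\nu+\gamma.$$
Let $X:W_\kappa\otimes V_\nu\to W_{\kappa'}\otimes V_{\nu'}$ be the corresponding block of $R_{12}$, and let $Y$ be the block of $R_{21}$ in the opposite direction. Collecting the powers of $q$, we find
$$z_\nu=\sum_{\beta,\gamma}s(\beta,\gamma,\nu),\qquad s(\beta,\gamma,\nu)=q^{2(\kappa',x)+2(\rho,\nu')}\operatorname{str}(YX).$$

The only dependence of $s$ on $x$ is the monomial $q^{-2(\rho+\beta+\gamma,x)}$. As for $y$, the two Cartan factors contribute $q^{(2\nu+\gamma,y)}$. The entries of $U_\gamma^+$ on $W$ are combinations of $q^{(\gamma-2\gamma'',y)}$ with $\gamma''\in Q^+$. So $s$ involves only the monomials $q^{2(\lambda,y)}$ with $\lambda\le\nu+\gamma$.

In particular, $q^{2(\lambda,y)}$ can occur only when $\gamma\ge\lambda-\nu$. This proves the first assertion. We also obtain
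$$\deg s\le-2h_x(\rho+\beta+\gamma)+2h_y(\nu+\gamma),$$
and $s=0$ unless $\nu+\gamma\le\Lambda$. A lower bound on $\deg s$ therefore leaves finitely many $\beta$ and $\gamma$, and then finitely many $\nu$. So the whole family $s$ is summable.

The maps $X$ and $Y$ are even, so $\operatorname{str}(YX)=\operatorname{str}(XY)$. Fix $\kappa',\nu'$ and sum over $\gamma$. The sum of the $XY$ is the diagonal block of $R_{12}R_{21}$, which is the operator $\Gamma$ on $V\otimes W$ transported by the graded flip.

By Lemma A2 with $A=V$ and $B=W$, the operator $\tau_V(\Gamma)$ acts on $W$ as the scalar $\operatorname{sch}V(y)$. Summing over $\nu'$ and then over $\kappa'$ gives
$$\sum_\nu z_\nu=\operatorname{sch}V(y)\sum_{\kappa'}\operatorname{sdim}W_{\kappa'}\,q^{2(\kappa',x)}=\frac{\operatorname{sch}V(y)}{D(x)} .\qquad∎$$

*Proof of Proposition 1.* The image of $P_\lambda$ is generated by vectors of weight $x+\lambda-\rho$ killed by all $E_i$. By Lemma A2 and (3), $Z$ acts on this image by
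$$\operatorname{sch}W(x+\lambda)=\frac{q^{2(\lambda,y)}}{D(x+\lambda)}.$$
Hence
$$z_\nu=\sum_{\lambda\ge\nu}\frac{\pi_{\nu\lambda}}{D(x+\lambda)}\,q^{2(\lambda,y)} .$$
This sum is finite, and its coefficients lie in $\mathbb F$, so they do not involve $y$.

Since $\deg D(x+\lambda)=2h(\rho)$, the first assertion of Lemma A3 gives the bound on $\deg\pi_{\nu\lambda}$. Comparing coefficients of $q^{2(\lambda,y)}$ in the second assertion gives
$$\sum_\nu\frac{\pi_{\nu\lambda}}{D(x+\lambda)}=\frac{m_\lambda}{D(x)}.\qquad∎$$
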